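# The price of recall: Sharp memory bounds for Markovian thermal processes

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much memory a Markovian thermal process needs in order to imitate thermal operations. With an $N$-level memory that has a trivial Hamiltonian, two-level thermalisations reproduce every thermodynamically allowed transition between energy-incoherent states up to an error $\binom{2N}{N}4^{-N}<1/\sqrt{\pi N}$. This holds for every $N$, dimension, spectrum and temperature, and it is the exact worst-case error. The analysis rests on a closed formula for the largest population that Markovian dynamics can place in a set of levels: it is the optimum for thermal operations, averaged over exponentially distributed Gibbs weights. We also prove the finite-temperature convergence conjecture of Czartowski, de Oliveira Junior and Korzekwa, and show that the exponential rate they proposed holds except at explicit critical transitions, where it fails. Finally, we show that tailoring the memory Hamiltonian cannot improve the worst-case order $N^{-1/2}$, and that this order is also attainable for states with coherence.

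## I. Introduction

A heat bath that remembers its past can do more than one that forgets. The resource theory of thermodynamics makes this precise by comparing two classes of dynamics. Thermal operations (TOs) allow any energy-conserving interaction with a bath [1,2]. Markovian thermal processes (MTPs) allow only memoryless master equations, and reach strictly fewer states [3,4]. It is natural to ask how many degrees of freedom must retain information for the difference to disappear.

Czartowski, de Oliveira Junior and Korzekwa [5] formalised this question by letting an MTP act on a $d$-level system together with an $N$-level memory that starts in equilibrium. At infinite temperature, they approximated all TO transitions between energy-incoherent states with error at most $d(d-1)/(2\sqrt{\pi N})+o(N^{-1/2})$. At finite temperature, they treated $\beta$-swaps and $\beta$-3-cycles. They conjectured that their protocol converges in general, and does so exponentially fast.

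Three other works bear directly on the problem. Son and Ng [6] showed that Markovian dynamics recovers all TOs, coherent inputs included, if the memory is a copy of the bath that implements the operation. Their argument needs a tailored memory Hamiltonian and gives no general bound on its dimension. Liu and Hu [7] kept the memory Hamiltonian trivial and proved convergence for work extraction from an excited qubit. Fritz and Rivera [8] studied pairwise equilibration of identical water tanks, which corresponds to infinite temperature (see also Ref. [9]). Using an argument they attribute to the Puzzling Stack Exchange user Nitrodon, they identified the optimal transfer strategy. They showed that the least fraction left behind when $N$ full tanks are drained into $N$ empty ones is

$$
\epsilon_N:=\binom{2N}{N}4^{-N}<\frac1{\sqrt{\pi N}},\tag{1}
$$

and deduced, without a rate, that repeated averaging approximates measure-preserving automorphisms.

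In this work we show that *no thermodynamic transition is harder than this single swap*. Our main result, Theorem 4, achieves error $\epsilon_N$ for all transitions between energy-incoherent states, in every dimension and at every temperature. A memory of dimension $\lceil 1/(\pi\varepsilon^2)\rceil$ therefore always suffices for error $\varepsilon$. The bound of Ref. [5] calls for a dimension of order $d^4/\varepsilon^2$ and applies only at infinite temperature.

Our method replaces Gibbs weights by exponential random variables. The same representation solves the gladiator game of Kaminsky, Luks and Nelson [10], from which we borrow the idea. Here it also gives exact optima over all MTPs (Theorem 2). We then settle both finite-temperature conjectures of Ref. [5] (Theorem 5) and prove a lower bound for arbitrary memory Hamiltonians (Theorem 6).

Section II fixes the setting and Sec. III presents these results. Section IV treats work extraction, cooling and coherent states, and Sec. V lists open problems. The longer proofs are in the appendices.

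## II. Framework

Consider a $d$-level system with Hamiltonian $H$ and Gibbs distribution $\boldsymbol\gamma$ at inverse temperature $0\le\beta<\infty$. Energy-incoherent states are described by their populations $\boldsymbol p$ in a fixed eigenbasis of $H$. For a set of levels $S$ we write $p(S)=\sum_{i\in S}p_i$. Errors are measured by the trace distance $\delta$, which equals $\frac12\sum_i|p_i-q_i|$ for such states.

A *$\beta$-order* of $\boldsymbol p$ is a list of the levels along which $p_i/\gamma_i$ does not increase. An initial segment of a list is called a *prefix*. We always label the levels in a $\beta$-order of the initial state, and set

$$
T_m=\{1,\dots,m\},\qquad c_m=\frac{p_m}{\gamma_m}-\frac{p_{m+1}}{\gamma_{m+1}}\ge0,\tag{2}
$$

with $T_0=\emptyset$ and $p_{d+1}/\gamma_{d+1}:=0$. Let $\boldsymbol\gamma|_T$ be $\boldsymbol\gamma$ with the entries outside $T$ set to zero. The state and its thermomajorisation curve are then

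$$
\boldsymbol p=\sum_m c_m\,\boldsymbol\gamma|_{T_m},\qquad f_{\boldsymbol p}(x)=\sum_m c_m\min\{x,\gamma(T_m)\}.\tag{3}
$$

One has $p(S)\le f_{\boldsymbol p}(\gamma(S))$, with equality for prefixes of a $\beta$-order.

*Thermal operations.* A state $\boldsymbol q$ lies in the set $C_+^{\rm TO}(\boldsymbol p)$ of states reachable by TOs if and only if $f_{\boldsymbol q}\le f_{\boldsymbol p}$. Equivalently, some stochastic matrix fixing $\boldsymbol\gamma$ maps $\boldsymbol p$ to $\boldsymbol q$ [1,2]. The largest population that a TO can place in $S$ is $f_{\boldsymbol p}(\gamma(S))$; see Ref. [11] for a recent study of this quantity. Every extreme point of $C_+^{\rm TO}(\boldsymbol p)$ has the form $\boldsymbol p^\pi$, where $\pi$ is a list with prefixes $S_k$ and $p^\pi(S_k)=f_{\boldsymbol p}(\gamma(S_k))$ [12].

*Markovian thermal processes.* An MTP is obtained by integrating $\dot\rho=-i[H,\rho]+\mathcal L_t(\rho)$, where each Lindbladian $\mathcal L_t$ annihilates the Gibbs state and commutes with $[H,\cdot]$ [3]. We include limits of such channels. The basic example is a *partial thermalisation* of levels $i$ and $j$. It moves population from the level with the larger ratio $p/\gamma$ to the other, at most until the two ratios agree. When they do agree, we call it a *two-level thermalisation*.

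*Memory.* A memory-assisted MTP (MeMTP) appends an $N$-level system in its Gibbs state, applies an MTP to the pair, and discards the memory [5]. We call the memory *trivial* if its Hamiltonian $H_M$ vanishes. We write $\delta_N(\boldsymbol p,\boldsymbol q)$ for the infimum of the error in producing $\boldsymbol q$ from $\boldsymbol p$ with a trivial memory. We write $\delta_N^*(\boldsymbol p,\boldsymbol q)$ when $H_M$ is optimised as well.

## III. Closing the gap with finite memory

We first reduce the problem to bounding the populations of prefixes, and introduce a protocol under which these evolve simply. We then solve the problem for one prefix exactly, and afterwards control all prefixes at once.

### A. Reduction to prefix populations

The following is an approximate version of the classical transfer argument for majorisation. Its exact thermodynamic version appears in Refs. [3,13].

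**Lemma 1 (Final adjustment).** *Let $S_0,\dots,S_d$ be the prefixes of a $\beta$-order of $\boldsymbol q$. Any state $\boldsymbol s$ can be brought within distance $\max_k[q(S_k)-s(S_k)]$ of $\boldsymbol q$ by at most $d-1$ partial thermalisations.*

*Proof.* Index the levels along this order, and put $e_k=q(S_k)-s(S_k)$. Suppose that a level with a surplus, $s_i>q_i$, precedes a level with a deficit, $s_j<q_j$. Choose such a pair with $s_l=q_l$ for $i<l<j$, and move the amount $\min\{s_i-q_i,q_j-s_j\}$ from $i$ to $j$. Afterwards $s_i/\gamma_i\ge q_i/\gamma_i\ge q_j/\gamma_j\ge s_j/\gamma_j$, so the move is a partial thermalisation.

Only $e_i,\dots,e_{j-1}$ change, and they become equal to $e_{i-1}$ or to $e_j$. Hence $\max_ke_k$ does not grow. Each move matches at least one more level, so after at most $d-1$ moves all deficits precede all surpluses. At that point $\delta(\boldsymbol s,\boldsymbol q)=\max_ke_k$. ∎

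### B. The sorting protocol

The next statements concern a general $n$-level system, which will later be the system together with its memory. We denote its state by $\boldsymbol r$ and its Gibbs distribution by $\boldsymbol w$, and define $T_m$ and $c_m$ as in Eq. (2).

Keep a list of the levels, initially $(1,\dots,n)$. An *exchange* thermalises two adjacent levels and swaps their places in the list. The list remains a $\beta$-order, so exchanges are the neighbour thermalisations of Refs. [3,5]. Suppose that $a$ directly precedes $b$, and let $B$ be the prefix before $a$. The exchange creates one new prefix, whose population is

$$
r'(B\cup b)=\frac{w_a\,r(B)+w_b\,r(B\cup\{a,b\})}{w_a+w_b}.\tag{4}
$$

All other prefixes keep their populations.

**Definition 1 (Sorting protocol).** Fix a target list $(\sigma_1,\dots,\sigma_n)$. In stage $k=1,\dots,n$, move $\sigma_k$ leftwards to position $k$ by exchanges.

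With a trivial memory, system level $i$ becomes a block of $N$ sublevels, each of weight $\gamma_i/N$. The coefficients $c_m$ of the joint state vanish inside the blocks and equal those of $\boldsymbol p$ at their ends. We sort the blocks while preserving the order inside each one. This takes at most $\binom d2N^2$ exchanges.

### C. Optimal population of a set of levels

Let $\xi_1,\dots,\xi_n$ be independent exponential random variables of mean one, and define

$$
X(S)=\sum_{a\in S}w_a\xi_a,\qquad M(S)=\sum_mc_m\,\mathbb E\min\{X(S),X(T_m)\}.\tag{5}
$$

Replacing every $\xi_a$ by its mean turns $M(S)$ into the TO optimum $f_{\boldsymbol r}(w(S))$. The next theorem, proved in Appendix B, says that these fluctuations account exactly for the cost of Markovianity.

**Theorem 2 (Markovian population formula).** *For any Hamiltonian, temperature and energy-incoherent state $\boldsymbol r$, the following hold.*

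*(a) For each set $S$, a sorting protocol places population exactly $M(S)$ in $S$.*

*(b) Let $P$ be a projector commuting with the Hamiltonian. Form $S_P$ by taking, from each energy eigenspace, as many of the lowest labels as $P$ has dimensions in that eigenspace. Every state $\rho$ reachable from $\boldsymbol r$ by an MTP satisfies $\operatorname{tr}(P\rho)\le M(S_P)$.*

*In particular, $M(S)$ is the exact optimum whenever $S$ is a union of eigenspaces.*

For equal weights, the optimality of sorting among sequences of pairwise equilibrations is the theorem of Nitrodon, Fritz and Rivera [8]. Theorem 2 gives the optimal value in closed form, allows arbitrary weights, and covers quantum dynamics that create coherence inside degenerate eigenspaces.

Now add a trivial memory. Let $G_1,\dots,G_d$ be independent, each the average of $N$ independent unit exponentials, and let $\Gamma(S)=\sum_{i\in S}\gamma_iG_i$. The largest population that a MeMTP can place in a union $S$ of eigenspaces of $H$ is

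$$
M_N(S)=\sum_mc_m\,\mathbb E\min\{\Gamma(S),\Gamma(T_m)\}.\tag{6}
$$

The memory thus acts by reducing the relative fluctuation of each Gibbs weight to $N^{-1/2}$.

### D. Achieving all transitions with the sharp error

Lemma 1 requires one protocol that serves all prefixes of the target, whereas the protocol in Theorem 2 depends on $S$. The following lemma, proved in Appendix C, gives a simultaneous bound. It differs from Eq. (5) only in that the two random weights are drawn independently.

**Lemma 3 (Simultaneous bound).** *Let $X'$ be an independent copy of $X$. For every target list, the output $\boldsymbol r'$ of the sorting protocol satisfies, for all prefixes $S_k$ of that list,*

$$
r'(S_k)\ge\sum_mc_m\,\mathbb E\min\{X(T_m),X'(S_k)\}.\tag{7}
$$

We can now state the main result.

**Theorem 4 (Sharp universal error).** *For every $d$, $H$, $\beta$ and $N$, and every $\boldsymbol q\in C_+^{\rm TO}(\boldsymbol p)$,*

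$$
\delta_N(\boldsymbol p,\boldsymbol q)\le\epsilon_N=\binom{2N}{N}4^{-N}.\tag{8}
$$

*The bound is achieved by at most $\binom d2N^2$ two-level thermalisations of the joint system, followed by at most $d-1$ partial thermalisations of the system. For each fixed $d\ge2$, $\beta$ and $N$, the supremum of $\delta_N(\boldsymbol p,\boldsymbol q)$ over all such $H,\boldsymbol p,\boldsymbol q$ equals $\epsilon_N$.*

*Proof.* Sort the blocks into a $\beta$-order of $\boldsymbol q$, with prefixes $S_k$, and let $\boldsymbol s$ be the resulting state of the system. Let $G_j'$ and $\Gamma'$ be independent copies of $G_j$ and $\Gamma$. For non-empty sets $T,S$, put $u=\min\{\gamma(T),\gamma(S)\}$. Concavity of the minimum gives

$$
\min\{\Gamma(T),\Gamma'(S)\}\ge u\min\Big\{\frac{\Gamma(T)}{\gamma(T)},\frac{\Gamma'(S)}{\gamma(S)}\Big\}\ge u\sum_{i\in T,\,j\in S}\frac{\gamma_i\gamma_j}{\gamma(T)\gamma(S)}\min\{G_i,G_j'\}.\tag{9}
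$$

By Eq. (A2), the right-hand side has expectation $u(1-\epsilon_N)$. Lemma 3 and Eq. (3) now yield

$$
s(S_k)\ge(1-\epsilon_N)f_{\boldsymbol p}(\gamma(S_k))\ge(1-\epsilon_N)\,q(S_k)\ge q(S_k)-\epsilon_N .\tag{10}
$$

Lemma 1 completes the proof of Eq. (8).

For sharpness, take a non-degenerate $H$ in which level 1 has higher energy than level 2. Let $\boldsymbol p$ be concentrated on level 1 and $\boldsymbol q$ on level 2. Then $\boldsymbol q\in C_+^{\rm TO}(\boldsymbol p)$, and Eq. (6) gives

$$
\delta_N(\boldsymbol p,\boldsymbol q)\ge1-\mathbb E\min\{G_1,G_2\gamma_2/\gamma_1\}.
$$

At $\beta=0$ this equals $\epsilon_N$, the value found in Ref. [8]. At $\beta>0$ it tends to $\epsilon_N$ as the gap between the two levels closes. ∎

The theorem is informative even for $N=1$. Memoryless dynamics comes within distance $1/2$ of every state in $C_+^{\rm TO}(\boldsymbol p)$, however large the system.

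### E. Convergence rates for individual extreme points

The *truncated protocol* of Ref. [5] decomposes a target order $\pi$ into $\ell\ge1$ transpositions of adjacent system levels. It implements each one by the $N^2$ exchanges that move one block through the other, without resetting the memory. As stipulated there, every step is a neighbour thermalisation, so sublevels are addressed in their current list order.

Conjecture 2 of Ref. [5] states that the output converges to $\boldsymbol p^\pi$. Its strengthened form states that at finite temperature the error is $O(e^{-AN}N^{-3/2})$.

**Definition 2 (Critical order).** An order $\pi$ with prefixes $S_k$ is *critical* for $\boldsymbol p$ if there are $k,m$ with $c_m>0$, $S_k\ne T_m$ and $\gamma(S_k)=\gamma(T_m)$.

**Theorem 5 (Rate dichotomy).** *Let $\boldsymbol s$ be the output of the truncated protocol, and let $L=\max_ip_i/\gamma_i$.*

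*(a) For every $\pi$ and every decomposition,*

$$\delta(\boldsymbol s,\boldsymbol p^\pi)\le(d-1)L\sqrt{\ell/(8N)}.$$

*(b) Suppose that $\pi$ is not critical and no pair of levels is transposed twice. Let $g$ be the smallest non-zero value of $|\gamma(S_k)-\gamma(T_m)|$. Then*

$$\delta(\boldsymbol s,\boldsymbol p^\pi)\le(d-1)L\,e^{-Ng^2/\ell}.$$

*(c) Suppose that $H$ is non-degenerate and $\pi$ is critical, with $k,m$ as in Definition 2. Then*

$$
\delta_N(\boldsymbol p,\boldsymbol p^\pi)\ge\frac{c_m}{6\sqrt N}\Big(\sum_{i\in S_k\triangle T_m}\gamma_i^2\Big)^{1/2}.
$$

The proof is in Appendix D. Part (a) proves the convergence conjecture. Part (b) proves the strengthened form for non-critical orders, with any $A<g^2/\ell$. Part (c) shows that the strengthened form is false in general, for every protocol with a trivial memory.

For a concrete counterexample, take energies $(0,1,2)$ and $e^{-\beta}=(\sqrt5-1)/2$, so that $\gamma_1=\gamma_2+\gamma_3$. The transition $(1,0,0)\to(0,e^{-\beta},e^{-2\beta})$ belongs to the family studied in Ref. [14]. It is critical, and its error is at least $1/(6\sqrt N)$.

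### F. Memory with an arbitrary Hamiltonian

A memory in resonance with the system can exchange energy with it reversibly. This is the mechanism used in Ref. [6], and it can be very efficient for transitions between two levels [15]. Nevertheless, it does not improve the worst-case order.

**Theorem 6 (Lower bound for every memory).** *Let $\beta>0$ and $K\ge5$. Consider a ground level of energy zero and $K$ excited levels of energy $E$, where $e^{-\beta E}=1/K$. Let $\boldsymbol p$ be the ground state and let $\boldsymbol q$ be uniform on the excited levels. Then $\boldsymbol q\in C_+^{\rm TO}(\boldsymbol p)$, and for all $N$,*

$$
\delta_N^*(\boldsymbol p,\boldsymbol q)\ge\max\Big\{\frac1{6\sqrt N},\ \Big(1-\frac NK\Big)\frac{N^Ne^{-N}}{N!}\Big\}.\tag{11}
$$

The proof is in Appendix E. By the first bound, one fixed six-level transition needs a memory of dimension $\Theta(\varepsilon^{-2})$, even with the best Hamiltonian. Letting $K\to\infty$ in the second bound gives a worst-case error of at least $N^Ne^{-N}/N!\simeq1/\sqrt{2\pi N}$. Asymptotically, tailoring $H_M$ can therefore improve Theorem 4 by at most a factor of $\sqrt2$.

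## IV. Discussion and applications

### A. Work extraction

Let a two-level battery with gap $W>0$ start in its ground state, and assume that the joint spectrum of system and battery is non-degenerate. Apply Eq. (6) to the levels in which the battery is excited. The optimal charging probability with a trivial memory is

$$
P_N(W)=\sum_mc_m\,\mathbb E\min\Big\{\Gamma(T_m),\ e^{-\beta W}\sum_{i=1}^d\gamma_iG_i'\Big\}.\tag{12}
$$

The TO optimum is $P_{\rm TO}(W)=f_{\boldsymbol p}(e^{-\beta W})$. Equation (9) gives $(1-\epsilon_N)P_{\rm TO}\le P_N\le P_{\rm TO}$. Convergence therefore holds for every energy-incoherent state, uniformly in $W$. This extends the excited-qubit result of Ref. [7] and gives the exact optimum at each $N$.

By the argument for Theorem 5(c), the gap is of order $N^{-1/2}$ whenever $e^{-\beta W}=\gamma(T_m)$ with $c_m>0$. For a qubit of gap $\Delta$ that is colder than the bath, this happens at $W=\beta^{-1}\log(1+e^{-\beta\Delta})$ and as $W\to0$. These are the two places where slow convergence was observed numerically in Ref. [5].

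### B. Cooling and reaction yields

Consider cooling a qutrit with $\boldsymbol\gamma=(\frac12,\frac14,\frac14)$ from the state $(0,\frac12,\frac12)$ to its ground state. The construction for this task in the arXiv version of Ref. [6] reaches error $1/D$ with a catalyst of dimension $2^D-1$. By Eq. (6) and the central limit theorem, the optimal error with a trivial memory is

$$
\tfrac12\,\mathbb E\big|G_1-\tfrac12(G_2+G_3)\big|\simeq\sqrt{3/(4\pi N)}.
$$

A dimension of order $D^2$ is thus enough.

More generally, Theorem 2 evaluates any optimal ground-state population or photoisomerisation yield through at most $n^2/4$ exchanges. This avoids the factorially large search of the general reachability test [3], which has been noted as an obstacle for larger molecular models [16].

### C. States with coherence

If generators beyond two-level thermalisations are allowed, a dimension-free bound holds for entire channels. The construction uses the memory as a cyclic clock. It combines Erlang's method of stages with registers familiar from dissipative computation [17] and catalysis [18].

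**Theorem 7 (Channel simulation).** *Let $\mathcal E$ be a Gibbs-preserving channel that commutes with the free evolution $\mathcal U_t$, for example any TO. There is a MeMTP $\mathcal E_N$, with a trivial $N$-level memory and a time-independent generator, such that*

$$\tfrac12\|\mathcal E_N-\mathcal E\|_\diamond\le\sqrt{2/(\pi N)}.$$

*Proof.* Put $\mathcal F=\mathcal U_{-N}\circ\mathcal E$. With $|k\rangle$ a basis of the memory, define the joint channel

$$
\Lambda(\omega)=\sum_{k=1}^{N-1}\langle k|\omega|k\rangle\otimes|k+1\rangle\langle k+1|+\mathcal F(\langle N|\omega|N\rangle)\otimes|1\rangle\langle1|.
$$

It fixes the joint Gibbs state and commutes with the free evolution, so $\mathcal L=\Lambda-\mathrm{id}$ generates an MTP. At time $N$ the propagator is $\mathcal U_N\circ\mathbb E[\Lambda^J]$, where $J$ is Poisson distributed with mean $N$.

If the memory starts at $k$, then $\mathcal F$ acts $\lfloor(k-1+J)/N\rfloor$ times. This number equals one for $\max\{N-|J-N|,0\}$ of the $N$ equally likely values of $k$. Hence $\mathcal E_N=(1-\theta)\mathcal E+\theta\mathcal E'$ for some channel $\mathcal E'$, where

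$$
\theta\le\frac{\mathbb E|J-N|}{N}=\frac{2N^Ne^{-N}}{N!}\le\sqrt{\frac2{\pi N}}
$$

by Stirling's bound. ∎

By Theorem 6, the order $N^{-1/2}$ is optimal here too. The clock generator meets the definition of an MTP in Refs. [3,5], but it need not obey detailed balance.

## V. Conclusions and outlook

We have found the exact worst-case gap between thermal operations and Markovian thermal processes with a trivial $N$-level memory. For energy-incoherent states it equals $\binom{2N}{N}4^{-N}$, independently of dimension and temperature. The memory dimension $\Theta(\varepsilon^{-2})$ remains necessary and sufficient in the worst case when one allows arbitrary memory Hamiltonians, coherent inputs, or both. Non-critical extreme points are much cheaper, and need only $N=O(\log(1/\varepsilon))$ for a fixed system.

Several questions remain open. For tailored memories, the asymptotic worst-case constant is only located between $1/\sqrt{2\pi}$ and $1/\sqrt\pi$. We do not know whether the constant in Theorem 7 is optimal. We have also not addressed Conjecture 1 of Ref. [5], which compares two particular protocols at infinite temperature. Finally, Theorem 2 optimises one set of levels at a time, and it would be useful to know the exact trade-off between several sets.

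## Appendix A: Exponential random variables

Let $\xi$ be a unit exponential, independent of a pair $(Y,Z)$ of integrable random variables, and let $w>0$. Then

$$
\mathbb E\min\{Y+w\xi,Z\}-\mathbb E\min\{Y,Z\}=w\Pr[Y+w\xi<Z].\tag{A1}
$$

Indeed, conditionally on $z=Z-Y$, both sides vanish for $z\le0$ and equal $w(1-e^{-z/w})$ for $z>0$.

Next, let $G,G'$ be independent averages of $N$ unit exponentials. The ratio $G/(G+G')$ has the $\mathrm{Beta}(N,N)$ distribution and is independent of $G+G'$, whose mean is 2. Therefore

$$
\tfrac12\mathbb E|G-G'|=\frac2{B(N,N)}\int_0^{1/2}(1-2x)[x(1-x)]^{N-1}dx=\frac{2\cdot4^{-N}}{N\,B(N,N)}=\epsilon_N .
$$

Since $\min\{x,y\}=(x+y-|x-y|)/2$, it follows that

$$
\mathbb E\min\{G,G'\}=1-\epsilon_N.\tag{A2}
$$

The density of $G$ is $N^Nx^{N-1}e^{-Nx}/(N-1)!$. Using $(x^Ne^{-Nx})'=N(1-x)x^{N-1}e^{-Nx}$, we obtain

$$
\tfrac12\mathbb E|G-1|=\mathbb E(1-G)_+=N^Ne^{-N}/N!.\tag{A3}
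$$

Finally, let $Z=\sum_au_a(\xi_a-1)$ with real $u_a$, and put $v=\mathbb EZ^2=\sum_au_a^2$. The fourth cumulant of $\xi_a$ is 6, so $\mathbb EZ^4=3v^2+6\sum_au_a^4\le9v^2$. Hölder's inequality, $v\le(\mathbb E|Z|)^{2/3}(\mathbb EZ^4)^{1/3}$, then gives

$$
\mathbb E|Z|\ge\tfrac13\sqrt v.\tag{A4}
$$

## Appendix B: Proof of Theorem 2

### 1. Increments of $M$

Fix $T=T_m$ and put $M_T(S)=\mathbb E\min\{X(S),X(T)\}$. For $a\notin S$, define $\Delta_a(S)=[M_T(S\cup a)-M_T(S)]/w_a$. Then

$$
\Delta_a(S)=\begin{cases}\Pr[X(S\cup a)<X(T)],&a\notin T,\\ \Pr[X(S)<X(T)],&a\in T.\end{cases}\tag{B1}
$$

The first case is Eq. (A1). In the second case, let $C=\mathbb E\min\{X(S),X(T\setminus a)\}$. We have $M_T(S\cup a)=w_a+C$, while Eq. (A1) gives $M_T(S)=C+w_a\Pr[X(T)<X(S)]$. Subtracting proves the claim, because distinct sets have equal random weight with probability zero.

In both cases,

$$
\Pr[X(S\cup a)\le X(T)]\le\Delta_a(S)\le\Pr[X(S)<X(T)].
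$$

For $a\notin S$ and $b\in S$, this implies $\Delta_a(S)\le\Pr[X(S)\le X(T)]\le\Delta_b(S\setminus b)$. Summing over $m$ with weights $c_m\ge0$ yields

$$
\frac{M(S\cup a)-M(S)}{w_a}\le\frac{M(S)-M(S\setminus b)}{w_b}.\tag{B2}
$$

Equality holds if $a$ is the smallest label outside $S$, $b$ is the largest label in $S$, and $a<b$. To see this, consider each $m$ separately.

- If $m<a$, then $T_m\subseteq S\setminus b$, and both increments vanish.
- If $m\ge b$, then $S\cup a\subseteq T_m$, and both increments equal one.
- If $a\le m<b$, both equal $\Pr[X(S)<X(T_m)]$ by Eq. (B1).

### 2. Achievability

Take the target list consisting of $S$ in increasing order, followed by its complement in increasing order. We claim that at all times every prefix $Q$ of the current list has population $M(Q)$. This holds initially, since the sets $T_m$ are nested and hence $M(T_l)=\sum_mc_m\,w(T_l\cap T_m)=r(T_l)$.

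Each exchange moves some $b\in S$ past some $a\notin S$ with $a<b$. It creates the prefix

$$Q=\{x\in S:x\le b\}\cup\{x\notin S:x<a\}.$$

Here $b$ is the largest label in $Q$ and $a$ is the smallest label outside it. Equality in Eq. (B2) reads

$$
M(Q)=\frac{w_aM(Q\setminus b)+w_bM(Q\cup a)}{w_a+w_b}.
$$

This is the update rule (4), so the claim persists. At the end $S$ is a prefix, which proves part (a).

### 3. Optimality

It suffices to treat evolutions of finite duration, since the bound survives limits. By covariance, $\rho(t)$ commutes with the Hamiltonian at all times. Let $\boldsymbol r_t$ list its eigenvalues, arranged within each energy eigenspace in non-increasing order along the labels. Then $\boldsymbol r_t$ is continuous in $t$. Also $\boldsymbol r_0=\boldsymbol r$, because the labels follow a $\beta$-order. Ky Fan's maximum principle, applied in each eigenspace, gives $\operatorname{tr}[P\rho(t)]\le r_t(S_P)$.

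Let $|a,t\rangle$ be the corresponding eigenvectors, and let $\Lambda_{t,s}$ be the propagator from time $s$ to time $t\ge s$. The matrix with entries

$$\langle b,t|\,\Lambda_{t,s}(|a,s\rangle\langle a,s|)\,|b,t\rangle$$

is stochastic, fixes $\boldsymbol w$, and maps $\boldsymbol r_s$ to $\boldsymbol r_t$. Thus $f_{\boldsymbol r_t}\le f_{\boldsymbol r_s}$.

For $\kappa>0$, put $M_\kappa(S)=M(S)+\kappa[2-w(S)^2]$. The added term is strictly concave in $w(S)$, so $M_\kappa$ satisfies Eq. (B2) with strict inequality. Initially, for every $S$,

$$
r(S)=\sum_mc_m\,w(S\cap T_m)\le M(S)<M_\kappa(S).
$$

Suppose there is a first time $t>0$ at which $r_t(S)=M_\kappa(S)$ for some $S$. At that time $r_t(S')\le M_\kappa(S')$ for all sets $S'$. Hence, for all $a\notin S$ and $b\in S$,

$$
\frac{r_t(a)}{w_a}\le\frac{M_\kappa(S\cup a)-M_\kappa(S)}{w_a}<\frac{M_\kappa(S)-M_\kappa(S\setminus b)}{w_b}\le\frac{r_t(b)}{w_b}.
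$$

By continuity, $S$ is a prefix of a $\beta$-order of $\boldsymbol r_s$ for some $s<t$. It follows that

$$
r_t(S)\le f_{\boldsymbol r_t}(w(S))\le f_{\boldsymbol r_s}(w(S))=r_s(S)<M_\kappa(S),
$$

which is a contradiction. So $r_t(S)<M_\kappa(S)$ for all $t$ and $S$. Letting $\kappa\to0$ proves part (b). ∎

## Appendix C: Proof of Lemma 3

Once the initial and target lists are fixed, the protocol is a linear map. By Eq. (3), it suffices to treat the unnormalised input $\boldsymbol w|_T$ with $T=T_m$.

Write $\Phi(U,V)=\mathbb E\min\{X(U),X'(V)\}$. We need two properties of this function. First, let $a\in U$ and $b\in V$, and put $\lambda=\Pr[X'(V)<X(U)]$. Equation (A1) gives $\Phi(U,V\setminus b)=\Phi(U,V)-w_b\lambda$ and $\Phi(U\setminus a,V)=\Phi(U,V)-w_a(1-\lambda)$. Eliminating $\lambda$, we get

$$
\Phi(U,V)=\frac{w_a\,\Phi(U,V\setminus b)+w_b\,[\,w_a+\Phi(U\setminus a,V)\,]}{w_a+w_b}.\tag{C1}
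$$

Second, let $a\in U\cap V$. Jensen's inequality in the variables $\xi_a,\xi_a'$ gives

$$
\Phi(U,V)\le w_a+\Phi(U\setminus a,V\setminus a).\tag{C2}
$$

After stage $k$, the list consists of $\sigma_1,\dots,\sigma_k$ followed by the remaining labels in increasing order. Each set $S_k\cup T_l$, for $0\le l\le n$, is therefore a prefix. Let $h(k,l)$ be its population at that time. We prove that

$$
h(k,l)\ge\psi(k,l):=w(T\cap T_l)+\Phi(T\setminus T_l,\,S_k\setminus T_l).\tag{C3}
$$

The proof is by induction on $k$ and, for fixed $k$, by downward induction on $l$. For $k=0$ equality holds. Let $k\ge1$ and $b=\sigma_k$. There are three cases.

*Case 1: $l\ge b$.* Stage $k$ acts only on levels in $T_l$, and $b\in T_l$. Thus $h(k,l)=h(k-1,l)$ and $\psi(k,l)=\psi(k-1,l)$. This case includes $l=n$ and starts the downward induction.

*Case 2: $l<b$ and $a:=l+1\in S_k$.* The sets $S_k\cup T_l$ and $S_k\cup T_{l+1}$ coincide, so $h(k,l)=h(k,l+1)\ge\psi(k,l+1)$. It remains to check that $\psi(k,l+1)\ge\psi(k,l)$. For $a>m$, both sides equal $w(T)$. For $a\le m$, this is Eq. (C2) with $U=T\setminus T_l$ and $V=S_k\setminus T_l$.

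*Case 3: $l<b$ and $a:=l+1\notin S_k$.* Then $a<b$, and stage $k$ exchanges $a$ with $b$. Just before this exchange, the prefix preceding $a$ is $S_{k-1}\cup T_l$. It has not yet been touched in this stage, so its population is $h(k-1,l)$. The prefix ending with $a,b$ is $S_k\cup T_{l+1}$. The rest of the stage acts inside it, so its population is already $h(k,l+1)$. The exchange creates the prefix $S_k\cup T_l$, whose population is likewise unchanged for the rest of the stage. By Eq. (4),

$$
h(k,l)=\frac{w_a\,h(k-1,l)+w_b\,h(k,l+1)}{w_a+w_b}.
$$

The function $\psi$ satisfies the same identity. For $a>m$, all three values equal $w(T)$. For $a\le m$, the identity is Eq. (C1) with $U=T\setminus T_l$ and $V=S_k\setminus T_l$. The induction hypothesis now gives Eq. (C3).

Setting $l=0$ yields $h(k,0)\ge\Phi(T,S_k)$. Later stages do not touch $S_k$, so Eq. (7) follows. ∎

## Appendix D: Proof of Theorem 5

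### 1. Upper bounds

Fix $k$ and put $y=\gamma(S_k)$. We follow a random prefix $Q$ of the joint list backwards through the protocol, starting from the sublevels of $S_k$. When an exchange of $a$ and $b$ is undone, leave $Q$ unchanged unless it is the prefix created by that exchange. In that case, jump to $Q\setminus b$ with probability $w_a/(w_a+w_b)$, and to $Q\cup a$ otherwise.

By Eq. (4), the expected population of $Q$ is conserved along this backward walk. A prefix $Q$ of the initial list has population $f_{\boldsymbol p}(w(Q))$. If $Y$ denotes the terminal value of $w(Q)$, then

$$
s(S_k)=\mathbb Ef_{\boldsymbol p}(Y).\tag{D1}
$$

Each jump changes $w(Q)$ by $-w_b$ or $+w_a$. It has conditional mean zero and lies in an interval of length $w_a+w_b\le1/N$. While one block transposition is undone, every jump removes a sublevel of one block or adds a sublevel of the other. There are thus at most $2N$ jumps per transposition.

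Indexing by jumps, and padding with zeros, we obtain a martingale with $2\ell N$ increments that starts at $y$ and ends at $Y$. Each increment has conditional variance at most $1/(4N^2)$. Summing the variances and applying the Azuma–Hoeffding inequality gives

$$
\mathbb E(Y-y)^2\le\frac\ell{2N},\qquad\Pr[\pm(Y-y)\ge g]\le e^{-Ng^2/\ell}.\tag{D2}
$$

Put $x_m=\gamma(T_m)$ and $e_k=p^\pi(S_k)-s(S_k)$. By Eqs. (3) and (D1),

$$
e_k=\sum_mc_m\big[\min\{y,x_m\}-\mathbb E\min\{Y,x_m\}\big].\tag{D3}
$$

The bracket equals $\mathbb E(Y-x_m)_+$ if $x_m\ge y$, and $\mathbb E(x_m-Y)_+$ if $x_m\le y$. In both cases it lies between zero and $\frac12\mathbb E|Y-y|\le\sqrt{\ell/(8N)}$. Moreover, $\sum_mc_m=L$ and $e_0=e_d=0$, so

$$\delta(\boldsymbol s,\boldsymbol p^\pi)=\tfrac12\sum_{k=1}^d|e_k-e_{k-1}|\le\sum_{k=1}^{d-1}e_k.$$

This proves part (a).

For part (b), first suppose that $S_k=T_k$. A level in $T_k$ and a level outside it then have the same relative order at the start and at the end. Since no pair is transposed twice, they are never transposed, and $e_k=0$. If $S_k\ne T_k$, non-criticality gives $|y-x_m|\ge g$ whenever $c_m>0$. As $0\le Y\le1$, Eq. (D2) bounds each such bracket in Eq. (D3) by $e^{-Ng^2/\ell}$.

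### 2. Lower bound

By Eq. (6),

$$
\delta_N(\boldsymbol p,\boldsymbol p^\pi)\ge\sum_jc_j\big[\min\{\gamma(S_k),\gamma(T_j)\}-\mathbb E\min\{\Gamma(S_k),\Gamma(T_j)\}\big].
$$

Every term is non-negative by Jensen's inequality. Since $\gamma(S_k)=\gamma(T_m)$, the term $j=m$ equals $\frac12c_m\,\mathbb E|\Gamma(S_k)-\Gamma(T_m)|$. The difference inside is a centred combination of exponentials with variance $N^{-1}\sum_{i\in S_k\triangle T_m}\gamma_i^2$. Equation (A4) gives part (c). ∎

## Appendix E: Proof of Theorem 6

Both $\boldsymbol p$ and $\boldsymbol q$ have the curve $\min\{2x,1\}$, so the transition is allowed by TOs. Fix any memory Hamiltonian. Let $\mu_1,\dots,\mu_N$ be its Gibbs populations and $\nu(e)$ the multiplicity of the energy $e$.

Let $T$ be the set of joint levels in which the system is in its ground state. We identify these with the memory levels; their weights are $\mu_k/2$. The initial state is $2\boldsymbol w|_T$, so the labels in $T$ come first. Let $P$ project onto the excited levels of the system. Then $w(S_P)=w(T)=1/2$.

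The joint eigenspace of energy $e$ contains $\nu(e)$ levels of $T$, and $P$ has rank $K\nu(e-E)$ in it. Hence $R:=T\setminus S_P$ contains exactly $[\nu(e)-K\nu(e-E)]_+$ levels of energy $e$. By Theorem 2(b), the error $\delta$ of any protocol satisfies

$$
\delta\ge1-2\,\mathbb E\min\{X(S_P),X(T)\}=\mathbb E\big|X(R)-X(S_P\setminus T)\big|\ge\frac12\,\mathbb E\Big|\sum_{k\in R}\mu_k(\xi_k-1)\Big|.\tag{E1}
$$

The last step applies Jensen's inequality to $X(S_P\setminus T)$, which is independent of $X(R)$ and has mean $w(R)$.

At energy $e$, at most $K\nu(e-E)$ memory levels lie outside $R$. We can therefore assign to each of them a parent of energy $e-E$, using no parent more than $K$ times. This arranges the memory levels into a forest whose set of roots is $R$. A child has $1/K$ times the Gibbs population of its parent.

List the nodes of one tree by increasing depth. If the $l$-th node has depth $j\ge1$, then

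$$l\le 1+K+\dots+K^j\le\frac{K^{j+1}}{K-1}\le\frac{K^{2j}}4,$$

because $K\ge5$. It follows that $K^{-j}\le1/(2\sqrt l)\le\sqrt l-\sqrt{l-1}$. A tree with root $k$ and $n_k$ nodes therefore has total population at most $\mu_k\sqrt{n_k}$. Since $\sum_{k\in R}n_k=N$, the Cauchy–Schwarz inequality gives

$$
1\le\sum_{k\in R}\mu_k\sqrt{n_k}\le\Big(N\sum_{k\in R}\mu_k^2\Big)^{1/2}.
$$

Together with Eqs. (E1) and (A4), this yields $\delta\ge1/(6\sqrt N)$.

For the second bound, note that every non-root has population at most $1/K$, so $\mu(R)\ge1-N/K$. The distribution of the last sum in Eq. (E1) is unchanged by cyclic shifts of $\xi_1,\dots,\xi_N$. The average of that sum over all shifts is $\mu(R)(G-1)$. Convexity of the absolute value and Eq. (A3) then give $\delta\ge(1-N/K)N^Ne^{-N}/N!$. ∎

## References

[1] D. Janzing, P. Wocjan, R. Zeier, R. Geiss, and T. Beth, Int. J. Theor. Phys. **39**, 2717 (2000).

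[2] M. Horodecki and J. Oppenheim, Nat. Commun. **4**, 2059 (2013).

[3] M. Lostaglio and K. Korzekwa, Phys. Rev. A **106**, 012426 (2022).

[4] K. Korzekwa and M. Lostaglio, Phys. Rev. Lett. **129**, 040602 (2022).

[5] J. Czartowski, A. de Oliveira Junior, and K. Korzekwa, *Thermal recall: Memory-assisted Markovian thermal processes*, PRX Quantum **4**, 040304 (2023), arXiv:2303.12840.

[6] J. Son and N. H. Y. Ng, *A hierarchy of thermal processes collapses under catalysis*, Quantum Sci. Technol. **10**, 015011 (2025), arXiv:2303.13020.

[7] Y. Liu and X. Hu, *Cooling and work extraction under memory-assisted Markovian thermal processes*, arXiv:2306.06883 (2023).

[8] T. Fritz and N. Rivera, *Dynamics from iterated averaging*, arXiv:2508.21416 (2025).

[9] E. G. Mishchenko and P. F. Pshenichka, Am. J. Phys. **85**, 23 (2017).

[10] K. S. Kaminsky, E. M. Luks, and P. I. Nelson, Austral. J. Statist. **26**, 111 (1984).

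[11] F. Meroi, C. Massri, M. Losada, G. Bellomo, and G. M. Bosyk, *Population capacity and the geometry of thermomajorization*, arXiv:2610.35433 (2026).

[12] M. Lostaglio, Á. M. Alhambra, and C. Perry, Quantum **2**, 52 (2018).

[13] C. Perry, P. Ćwikliński, J. Anders, M. Horodecki, and J. Oppenheim, Phys. Rev. X **8**, 041049 (2018).

[14] P. Mazurek and M. Horodecki, New J. Phys. **20**, 053040 (2018).

[15] P. Ćwikliński, *Quantum state transport with finite thermal baths*, arXiv:2612.44031 (2026).

[16] S. Tiwary, G. Spaventa, S. F. Huelga, and M. B. Plenio, arXiv:2409.18710 (2024).

[17] F. Verstraete, M. M. Wolf, and J. I. Cirac, Nat. Phys. **5**, 633 (2009).

[18] R. Duan, Y. Feng, X. Li, and M. Ying, Phys. Rev. A **71**, 042319 (2005).
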